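\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\p}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Perm}{{\mathbb S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title{Occupation laws of time-nonhomogeneous Markov chains\\
by sorting an exponential sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a generator matrix on a finite set, with no zero entries.
Dietz and Sethuraman proved that the average occupation vector of the
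Markov chain with transition matrices $I+G/n$ converges in law, and that
the moments of the limit $\mu_G$ are sums of products of resolvents of $G$.

We give a short proof. When $I+G/n$ is replaced by $(I-G/n)^{-1}$, which
differs from it by $O(n^{-2})$, the occupation counts become exactly mixed
multinomial, with the same mixing measure for every $n$. This one identity
gives the limit theorem when $n\uparrow\infty$, and the moment formula when
$n$ is held fixed. A polynomial rate of convergence comes with it.

The same construction shows why P\'olya's urn and the Dirichlet law appear
for special $G$, and that $\mu_G$ has full support and no atoms.
\end{abstract}

\noindent{\sl Key words}: nonhomogeneous Markov chain, occupation law,
order statistics, coupling, Dirichlet distribution.\\
{\sl AMS subject classifications}: Primary 60J10; secondary 60F05.

\section{Introduction and Results}

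This article concerns finite Markov chains whose chance of moving at time
$n$ is of order $1/n$. Such a chain never settles down, yet its sojourns
are so long that the fractions of time spent in the various states remain
random in the limit. The limit law was found by Dietz and Sethuraman
\cite{DS}. Our purpose is to derive their theorem from the law of large
numbers for independent samples. The mechanism can be seen already with
two states.

\begin{example}
A coin is tossed once, and afterwards is turned over between times $n$ and
$n+1$ with probability $1/(n+1)$. The frequency of heads is known to be
asymptotically uniform on $[0,1]$. Now change the turning probability to
$1/(n+2)$. The change is summable in $n$, and does not affect the limit.
But for the new coin, the number of heads up to time $n$ is
\emph{exactly} uniform on $\{0,1,\ldots,n\}$ for every $n$
(Lemma \ref{urn} with $\theta_1=\theta_2=1$), and so the limit is evident.
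\end{example}

Each of the chains in question has such an exactly solvable neighbor. To
find it, observe a stationary continuous-time chain at $n$ independent,
exponentially distributed times in the past. Given the path, the
observations are i.i.d. Once sorted from oldest to newest, they form a
nonhomogeneous Markov chain whose transition matrices are nearly the given
ones. Sorting, of course, does not change occupation counts.

In the literature, we know of three proofs of the limit theorem. The
original one \cite{DS} expands the moments into multiple sums, estimates
products of transition matrices through their eigenvalues, passes to
iterated integrals, and reaches non-diagonalizable generators by
approximation; see also \cite{EV} for a moment proof with two states.
Bouguet and Cloez \cite{BC} use asymptotic pseudotrajectories to compare
the chain and its occupation vector with a piecewise deterministic Markov
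process, which they show to be ergodic. Dietz, Lippitt and Sethuraman
\cite{DLS} prove that the sojourns, read backwards from time $n$, converge
jointly to a stick-breaking scheme. The last two works cover more general
chains than \cite{DS}, but the moments of their limit objects require a
separate calculation; see \cite{DLS}, \cite{LS}. The proof below needs no
spectral theory, no convergence of processes or of sojourn lengths, and no
asymptotics of moments.

The sampling device is borrowed from the study of random partitions.
Closest to our Lemma \ref{exact} is Theorem 1.1 of Pitman and Yakubovich
\cite{PY}, who observe a Poisson process at exponential order statistics
to show that the gaps in a GEM sample are independent; see also Gnedin and
Pitman \cite{GP}. Lemma \ref{exact} is that argument with a Markov chain
in place of the Poisson process, and its use for moments is in the spirit
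of Kac's formula \cite{FP}. Lemma \ref{couple} is a coupling of Doeblin's
type. What seems to be new is to read the resolvent products of \cite{DS}
as the path probabilities of a second chain, and to obtain the whole
theorem by comparing the two chains.

We turn to notation, which mostly follows \cite{DS}. Let
$\Sigma=\{1,\ldots,m\}$ with $m\geq 2$, let $\Delta_m\subset\R^m$ be the
simplex of probability vectors on $\Sigma$, and let $\delta(i)$ be its
$i$th vertex. Denote by $\G$ the set of $m\times m$ matrices with positive
off-diagonal entries and zero row sums. For $G\in\G$, put
\[
P_n=I+G/n\quad\text{if } n>\big\lceil\max_i|G(i,i)|\big\rceil,
\qquad P_n=I\quad\text{otherwise}.
\]
Let $X_0,X_1,\ldots$ be the Markov chain with initial distribution $\pi$
which moves from time $n$ to time $n+1$ according to $P_{n+1}$. Its average
occupation vector is
\[
\bZ_n=\frac1n\sum_{k=1}^n\delta(X_k).
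\]

Let $\nu_G$ be the unique probability vector with $\nu_GG=0$; its entries
are positive. Let $(Y_t)_{t\in\R}$ be the stationary continuous-time chain
with generator $G$, and define $\mu_G$ as the law on $\Delta_m$ of
\begin{equation}\label{W}
\bW=(W_1,\ldots,W_m)=\int_0^\infty e^{-t}\,\delta(Y_{-t})\,dt .
\end{equation}
For a vector $\gamma=(\gamma_1,\ldots,\gamma_m)$ of non-negative integers,
write $\bar\gamma=\sum_i\gamma_i$, $\gamma!=\prod_i\gamma_i!$ and
$\mathbf{x}^\gamma=\prod_i x_i^{\gamma_i}$. Let $\Perm(\gamma)$ be the
collection of all $\bar\gamma!$ permutations of a list in which each
$i\in\Sigma$ occurs $\gamma_i$ times. Each distinct word is thus counted
$\gamma!$ times in $\Perm(\gamma)$.

The main statement is Theorem 1.3 of \cite{DS}.

\begin{theorem}\label{main}
For every $G\in\G$ and every $\pi$, the vector $\bZ_n$ converges in
distribution to $\mu_G$. The moments of $\mu_G$ are given, for
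$\bar\gamma\geq1$, by
\begin{equation}\label{moments}
\E\big[\bW^\gamma\big]=\frac1{\bar\gamma}\sum_{\sigma\in\Perm(\gamma)}
\nu_G(\sigma_1)\prod_{k=1}^{\bar\gamma-1}(kI-G)^{-1}(\sigma_k,\sigma_{k+1}).
\end{equation}
In particular, $\E[W_i]=\nu_G(i)$.
\end{theorem}

\begin{remark}
As $\Delta_m$ is compact, these moments characterize $\mu_G$, and they are
the limits of the moments of $\bZ_n$. The proof also shows that the
Wasserstein distance between the law of $\bZ_n$ and $\mu_G$ is
$O(n^{-a})$, where
\begin{equation}\label{a}
a=\min\Big\{\tfrac12,\ \min_{i\neq j}G(i,j)\Big\}>0 .
\end{equation}
Polynomial rates for smooth test functions were obtained in \cite{BC}.
The description (\ref{W}) of the limit is not new: it is the stationary
position of the process in \cite{BC}, and, written as in (\ref{stick})
below, the stick-breaking measure of \cite{DLS}.
\end{remark}

Next, given $\theta_1,\ldots,\theta_m>0$ with sum $\bar\theta$, let
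$\Theta\in\G$ be the generator with $\Theta(i,j)=\theta_j$ for $i\neq j$.
The Dirichlet law ${\rm Dir}(\theta_1,\ldots,\theta_m)$ has density
proportional to $\prod_i x_i^{\theta_i-1}$ on $\Delta_m$, and its moment of
order $\gamma$ is
\begin{equation}\label{dirmom}
p(\gamma)=\frac{\prod_{i=1}^m\theta_i(\theta_i+1)\cdots(\theta_i+\gamma_i-1)}
{\bar\theta(\bar\theta+1)\cdots(\bar\theta+\bar\gamma-1)},
\end{equation}
empty products being $1$. The following is Theorem 1.4 of \cite{DS}.

\begin{theorem}\label{dirichlet}
The measure $\mu_\Theta$ is ${\rm Dir}(\theta_1,\ldots,\theta_m)$.
\end{theorem}

\begin{remark}
Dietz and Sethuraman point out the resemblance to P\'olya urns. Lemma
\ref{urn} accounts for it: at each fixed time, the neighboring chain and
the urn have identically distributed counts.
\end{remark}

The last statement contains Theorem 1.5 of \cite{DS}.

\begin{theorem}\label{structure}
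For $G\in\G$, the measure $\mu_G$ has the same null sets as Lebesgue
measure on $\Delta_m$. In particular, (1) it charges every non-empty open
subset of $\Delta_m$, and (2) it has no atoms.
\end{theorem}

\begin{remark}
The first assertion was conjectured in \cite{DS}. For the existence of a
density and local lower bounds see \cite{BC}, and for a stick-breaking
proof of (1) see \cite{LS}. We include a short argument so that all the
main results of \cite{DS} are covered. That paper also treats the matrices
$I+G/n^\zeta$ with $\zeta\neq1$, by appeal to earlier results and the
Borel--Cantelli lemma; we do not revisit those cases.
\end{remark}

Theorems \ref{main}, \ref{dirichlet} and \ref{structure} are proved in
Sections 2, 3 and 4, in that order. Only textbook facts are assumed, and
they are stated where they are used.

\section{Proof of Theorem \ref{main}}

Running $Y$ for an independent exponential time of rate $k\geq1$ gives the
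stochastic matrix
\begin{equation}\label{R}
R_k=\int_0^\infty ke^{-kt}e^{tG}\,dt=k(kI-G)^{-1}=(I-G/k)^{-1}.
\end{equation}
Let $\xi_1,\xi_2,\ldots$ be the Markov chain in which $\xi_1$ has law
$\nu_G$ and the move from time $k$ to time $k+1$ follows $R_k$. Its
occupation counts are $\bN_n=\sum_{k=1}^n\delta(\xi_k)$. The first lemma
finds their law.

\begin{lem}\label{exact}
For every $n\geq1$, $\bN_n$ has the law of a vector which, given $\bW$, is
multinomial with parameters $n$ and $\bW$. That is,
\begin{equation}\label{mixed}
\p(\bN_n=\gamma)=\frac{n!}{\gamma!}\,\E\big[\bW^\gamma\big]
\qquad\text{when }\bar\gamma=n .
\end{equation}
\end{lem}

\begin{proof}
Let $T_1,\ldots,T_n$ be independent rate $1$ exponential lifetimes,
independent of $Y$. By (\ref{W}), given $Y$, the states
$Y_{-T_1},\ldots,Y_{-T_n}$ are i.i.d.\ with law $\bW$. So their counts have
the law on the right of (\ref{mixed}).

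Now sort the lifetimes as $t_1>\cdots>t_n$. Between $t_{k+1}$ and $t_k$
exactly $k$ of them are still running. By lack of memory, the gaps
$t_k-t_{k+1}$, $1\leq k<n$, are therefore independent and exponential with
rates $k$ (R\'enyi's representation \cite{Renyi}). Hence, by stationarity
of $Y$ and (\ref{R}),
\begin{align*}
\p\big(Y_{-t_1}=s_1,\ldots,Y_{-t_n}=s_n\big)
&=\nu_G(s_1)\,\E\prod_{k=1}^{n-1}e^{(t_k-t_{k+1})G}(s_k,s_{k+1})\\
&=\nu_G(s_1)\prod_{k=1}^{n-1}R_k(s_k,s_{k+1}).
\end{align*}
Thus the sorted sample is distributed as $(\xi_1,\ldots,\xi_n)$, and it has
the same counts as the unsorted one.
\end{proof}

The second lemma compares $\xi$ with $X$. Recall that two probability
vectors $u,v$ have a \emph{maximal coupling}, in which the chance of
disagreement is their total variation distance
$1-\sum_s\min\{u(s),v(s)\}$.

\begin{lem}\label{couple}
The chains $X$ and $\xi$ can be coupled so that
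$d_n=\p(X_n\neq\xi_n)=O(n^{-a})$, with $a$ as in (\ref{a}).
\end{lem}

\begin{proof}
Take $X_1$ and $\xi_1$ independent. Given the past of both chains, draw
$(X_{n+1},\xi_{n+1})$ from a maximal coupling of the rows
$P_{n+1}(X_n,\cdot)$ and $R_n(\xi_n,\cdot)$.

For large $n$, every entry of $P_{n+1}$ is at least $a/(n+1)$, so any two
of its rows are at distance at most $1-ma/(n+1)\leq1-a/n$. Also,
$R_n=I+G/n+O(n^{-2})=P_{n+1}+O(n^{-2})$. By the triangle inequality, there
is a constant $C$ such that, for large $n$,
\[
d_{n+1}\leq(1-a/n)\,d_n+Cn^{-2}.
\]
Since $(1+1/n)^a(1-a/n)\leq e^{a/n}e^{-a/n}=1$, this gives
\[
(n+1)^ad_{n+1}\leq n^ad_n+C(n+1)^an^{-2}.
\]
The last term is summable, so $n^ad_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be $1$-Lipschitz on $\Delta_m$ for the Euclidean norm. By Lemma
\ref{couple},
\[
\big|\E f(\bZ_n)-\E f(\bN_n/n)\big|\leq\frac{\sqrt2}{n}\sum_{k=1}^n d_k
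=O(n^{-a}).
\]
By Lemma \ref{exact} and the formula for a binomial variance,
\[
\big|\E f(\bN_n/n)-\E f(\bW)\big|
\leq\Big(\E\sum_{i=1}^m\frac{W_i(1-W_i)}{n}\Big)^{1/2}\leq n^{-1/2}.
\]
This proves the convergence.

For the moments, take $n=\bar\gamma$ in (\ref{mixed}), and sum over the
paths of $\xi$ with counts $\gamma$:
\[
n!\,\E\big[\bW^\gamma\big]=\gamma!\;\p(\bN_n=\gamma)
=\sum_{\sigma\in\Perm(\gamma)}\nu_G(\sigma_1)
\prod_{k=1}^{n-1}k\,(kI-G)^{-1}(\sigma_k,\sigma_{k+1}).
\]
Dividing by $n!$ gives (\ref{moments}).
\end{proof}

\section{Proof of Theorem \ref{dirichlet}}

When $G=\Theta$, the state of $Y$ is redrawn at rate $\bar\theta$ from the
law $\nu_\Theta(j)=\theta_j/\bar\theta$. An exponential time of rate $n$
passes with no redrawing with probability $n/(\bar\theta+n)$. Hence
\begin{equation}\label{Rtheta}
R_n(i,j)=\frac{\theta_j+n1_{\{i=j\}}}{\bar\theta+n}.
\end{equation}

Let $\eta_1,\eta_2,\ldots$ be the draws from P\'olya's urn, with counts
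$\bM_n=\sum_{k=1}^n\delta(\eta_k)$. That is, given $n\geq0$ draws with
counts $\gamma$, the next draw is $j$ with probability
$(\theta_j+\gamma_j)/(\bar\theta+n)$. Multiplying these probabilities
shows that each word with counts $\gamma$ has the same probability, namely
$p(\gamma)$ of (\ref{dirmom}). So, when $\bar\gamma=n$,
\begin{equation}\label{polya}
\p(\bM_n=\gamma)=\frac{n!}{\gamma!}\,p(\gamma)
\qquad\text{and}\qquad
\p(\eta_n=i\mid\bM_n=\gamma)=\frac{\gamma_i}{n}.
\end{equation}
The next lemma is a probabilistic form of the induction on the last letter
in Section 4 of \cite{DS}.

\begin{lem}\label{urn}
When $G=\Theta$, the pairs $(\bN_n,\xi_n)$ and $(\bM_n,\eta_n)$ have the
same law for each $n\geq1$.
\end{lem}

\begin{proof}
Both $\xi_1$ and $\eta_1$ have law $\nu_\Theta$. If the claim holds at time
$n$, then by (\ref{Rtheta}) and (\ref{polya}),
\[
\p(\xi_{n+1}=j\mid\bN_n=\gamma)=\sum_{i=1}^m\frac{\gamma_i}{n}R_n(i,j)
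=\frac{\theta_j+\gamma_j}{\bar\theta+n}.
\]
Thus $(\bN_n,\xi_{n+1})$ and $(\bM_n,\eta_{n+1})$ have the same law.
Adding the new state to the counts gives the claim at time $n+1$.
\end{proof}

Comparing (\ref{mixed}) with (\ref{polya}) now yields
$\E[\bW^\gamma]=p(\gamma)$ for all $\gamma$, which proves Theorem
\ref{dirichlet}. \qed

\section{Proof of Theorem \ref{structure}}

The reversed process $(Y_{-t})_{t\geq0}$ is a Markov chain with initial law
$\nu_G$ and jump rates $\nu_G(j)G(j,i)/\nu_G(i)>0$ from $i$ to $j\neq i$
(Section 3.7 of \cite{Norris}). Let $J_1,J_2,\ldots$ be its successive
states and $\tau_1,\tau_2,\ldots$ its holding times, and put
$U_k=1-e^{-\tau_k}$. Given the sequence $J$, the $\tau_k$ are independent
exponentials, so the $U_k$ are independent with positive densities on
$(0,1)$. Integrating (\ref{W}) over each sojourn gives
\begin{equation}\label{stick}
\bW=\sum_{k\geq1}(1-U_1)\cdots(1-U_{k-1})\,U_k\,\delta(J_k).
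\end{equation}

Let $r\geq0$ be the least index with
$(J_{r+1},\ldots,J_{r+m})=(1,\ldots,m)$. Since $\nu_G$ and all jump rates
are positive, $r$ is a.s.\ finite and $\p(r=0)>0$. Condition on $J$ and on
all the $U_k$ except $U_{r+1},\ldots,U_{r+m-1}$. Then (\ref{stick}) reads
\[
\bW=\mathbf{A}+\rho\,\big[V_1\delta(1)+\cdots+V_{m-1}\delta(m-1)
+V_m\bW'\big].
\]
Here $\mathbf{A}$ is the sum of the first $r$ terms,
$\rho=\prod_{k\leq r}(1-U_k)>0$, and $\bW'\in\Delta_m$ is the series
(\ref{stick}) formed from $(U_k,J_k)_{k\geq r+m}$. These three are fixed by
the conditioning, and $W'_m\geq U_{r+m}>0$. The weights are
\[
V_k=U_{r+k}\prod_{l=1}^{k-1}(1-U_{r+l})\quad(k<m),
\qquad V_m=\prod_{l=1}^{m-1}(1-U_{r+l}).
\]
These formulas define a diffeomorphism from $(0,1)^{m-1}$ onto the interior
of $\Delta_m$, so $(V_1,\ldots,V_m)$ has a positive density there. The
bracket therefore has a conditional density which is positive inside the
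simplex $K$ with vertices $\delta(1),\ldots,\delta(m-1),\bW'$. This simplex
is non-degenerate: it shares a base with $\Delta_m$, and fills the fraction
$W'_m$ of its volume.

It follows that $\mu_G(B)=0$ whenever $B\subset\Delta_m$ is Lebesgue null.
Conversely, suppose a Borel set $B$ fills a fraction $\beta>0$ of
$\Delta_m$. The event $\{r=0,\ U_m>1-\beta\}$ is determined by the
conditioning and has positive probability. On it, $\bW$ equals the bracket
and $K\cap B$ has positive volume. Hence $\mu_G(B)>0$. \qed

\begin{thebibliography}{99}

\bibitem{BC} F. Bouguet and B. Cloez.
Fluctuations of the empirical measure of freezing Markov chains.
{\it Electron. J. Probab.} {\bf 23} (2018). arXiv:1705.02121.

\bibitem{DLS} Z. Dietz, W. Lippitt and S. Sethuraman.
Stick-breaking processes, clumping, and Markov chain occupation laws.
arXiv:1901.08135 (2019).

\bibitem{DS} Z. Dietz and S. Sethuraman.
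Occupation laws for some time-nonhomogeneous Markov chains.
{\it Electron. J. Probab.} {\bf 12} (2007), 661--683. arXiv:math/0701798.

\bibitem{EV} J. Engl\"ander and S. Volkov.
Turning a coin over instead of tossing it.
{\it J. Theoret. Probab.} {\bf 31} (2018). arXiv:1606.03281.

\bibitem{FP} P. J. Fitzsimmons and J. Pitman.
Kac's moment formula and the Feynman--Kac formula for additive functionals
of a Markov process.
{\it Stochastic Process. Appl.} {\bf 79} (1999), 117--134.

\bibitem{GP} A. Gnedin and J. Pitman.
Self-similar and Markov composition structures.
arXiv:math/0505687 (2005).

\bibitem{LS} W. Lippitt and S. Sethuraman.
On the use of Markovian stick-breaking priors.
arXiv:2108.10849 (2021).

\bibitem{Norris} J. R. Norris.
{\it Markov Chains.} Cambridge University Press, 1997.

\bibitem{PY} J. Pitman and Y. Yakubovich.
Extremes and gaps in sampling from a GEM random discrete distribution.
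{\it Electron. J. Probab.} {\bf 22} (2017). arXiv:1701.06294.

\bibitem{Renyi} A. R\'enyi.
On the theory of order statistics.
{\it Acta Math. Acad. Sci. Hungar.} {\bf 4} (1953), 191--231.

\end{thebibliography}

\end{document}
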